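\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\Hub}{\mathcal{H}}
\newcommand{\Binv}{B_{\mathrm{inv}}}

\title{Dark Matter and the Last Window for a Multi-Step\\ Electroweak Phase Transition with an Inert Doublet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine analytically where in the Inert Doublet Model the Electroweak Phase Transition (EWPhT) can pass through a phase in which the inert doublet condenses. The lightest inert scalar $H$ may have any mass and provide any share of the Dark Matter (DM). Previous scans left this scenario open on the Higgs resonance. We derive a lower bound on the relic abundance that includes kinetic decoupling, and combine it with the Higgs line shape at the $HH$ threshold. At leading order, LZ and invisible Higgs searches then require $2.8\MeV<2m_H-m_h<50\MeV$, a portal coupling $0.205<\lambda_{345}<0.40$, and a DM share below $3.3\times10^{-5}$. So close to threshold, more than $2.8\%$ of all Higgs events are invisible, although the decay $h\to HH$ is closed. Together with the charged-scalar loop, this limits the diphoton signal strength to $\mu_{\gamma\gamma}<0.86$, about three standard deviations below the Run~2 measurements. The remaining window is thus excluded at that level, and its invisible signal exceeds the projected HL-LHC sensitivity. For compressed spectra we assume an upper bound on co-annihilations, which lies an order of magnitude above their gauge-induced size.
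\end{abstract}

\section{Introduction and Setup}

Neither Dark Matter (DM) nor the baryon asymmetry can be explained within the Standard Model (SM). The Inert Doublet Model (IDM)~\cite{DM78,BHR} bears on both problems, since its second scalar doublet contains a stable neutral particle and also changes the Electroweak Phase Transition (EWPhT). In particular, the new doublet can acquire a vacuum expectation value (vev) for a limited period before the universe reaches the electroweak (EW) vacuum~\cite{Ginzburg,Blinov}. We call any such history a multi-step EWPhT. It offers a new setting for baryogenesis and could produce a gravitational-wave spectrum with several peaks.

Whether this is compatible with DM direct detection (DD) has been studied numerically. Fabian, Goertz and Jiang~\cite{FGJ} reported a two-step stripe with the full DM abundance, for DM masses between $55$ and $75\GeV$ and large mass splittings. Benincasa, Delle Rose, Kannike and Marzola~\cite{Benincasa} included bubble nucleation and allowed for subdominant DM, an option explored before in Ref.~\cite{CK}. In their scan, DD probes the multi-step points everywhere except in the Higgs resonance region, which was left to future monojet searches. A recent global analysis of strong transitions in the IDM can be found in Ref.~\cite{BG}. To our knowledge, it has not been established how large the remaining region is, or whether existing data can exclude it.

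Here we answer both questions. We show that a multi-step EWPhT which respects DD and invisible Higgs searches must satisfy
\begin{equation}
\label{eq:main}
\begin{gathered}
2.8\MeV<2m_H-m_h<50\MeV\,,\qquad 0.205<\lambda_{345}<0.40\,,\\
f<3.3\times10^{-5}\,,\qquad \Binv>2.8\%\,,\qquad \mu_{\gamma\gamma}<0.86\,.
\end{gathered}
\end{equation}
Here $f=\Omega_H/\Omega_{\rm DM}$, $\Binv$ is the invisible fraction of Higgs events, and $\mu_{\gamma\gamma}$ is the diphoton signal strength. The last inequality conflicts with the LHC measurements. The assumptions are the following.
\begin{itemize}
\item[(a)] We work at leading order, with tree-level couplings and the gauge-independent thermal-mass potential. The EW vacuum is the global minimum at $T=0$.
\item[(b)] The scalar $H$ is a thermal relic of the standard cosmology, described by the coupled equations for its density and temperature~\cite{Binder}. Its neutral partner is heavier by at least $1\GeV$.
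\item[(c)] If the spectrum is compressed enough for co-annihilations to matter, they obey the bound~(\ref{eq:ceiling}) that we derive for $HH$ annihilation.
\end{itemize}
We also give slightly weaker versions of Eq.~(\ref{eq:main}) in which (a) or (b) is relaxed.

Several ingredients are known. Late annihilation through a pole just below threshold was discussed in Ref.~\cite{Ibe}, and its sensitivity to kinetic decoupling in Ref.~\cite{Bi}. The threshold line shape goes back to Flatt\'e~\cite{Flatte}, and Ref.~\cite{Heisig} derived LHC limits on the Higgs portal at threshold with a running width. Our contribution is to turn these effects into closed-form inequalities, and to show that they constrain the multi-step scenario from opposite sides. No parameter scan is involved.

The rest of this section fixes the notation and the constraints, and derives the smallest portal coupling that permits a multi-step EWPhT. In Sec.~\ref{sec:DM} we bound the invisible Higgs rate and the relic abundance from below. In Sec.~\ref{sec:EWPhT} we confront the resulting window with the diphoton rate, relax the assumptions, and revisit the benchmarks (BMs) of Ref.~\cite{FGJ}. Sec.~\ref{sec:concl} contains our conclusions.

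\subsection{The Inert Doublet Model}

The scalar sector consists of the SM doublet $H_1$ and a $\mathbb Z_2$-odd doublet $H_2$, with
\begin{equation}
\begin{split}
V_0={}&\mu_1^2|H_1|^2+\mu_2^2|H_2|^2+\lambda_1|H_1|^4+\lambda_2|H_2|^4+\lambda_3|H_1|^2|H_2|^2\\
&+\lambda_4|H_1^\dagger H_2|^2+\frac{\lambda_5}{2}\left[(H_1^\dagger H_2)^2+{\rm h.c.}\right].
\end{split}
\end{equation}
The odd states are $H$, $A$ and $H^\pm$, and we take $H$ to be the lightest. We abbreviate
\begin{equation}
\lambda\equiv\lambda_{345}=\lambda_3+\lambda_4+\lambda_5\,,\qquad r\equiv\mu_2^2/\mu_1^2\,.
\end{equation}
With $m_h^2=-2\mu_1^2=2\lambda_1v^2$, the mass relations read
\begin{equation}
\label{eq:masses}
\lambda v^2=2m_H^2+rm_h^2\,,\qquad
\lambda_3v^2=2m_{H^\pm}^2+rm_h^2\,,\qquad
\lambda_4v^2=m_A^2+m_H^2-2m_{H^\pm}^2\,.
\end{equation}
We use $v=246.22\GeV$, $m_h=125.2\GeV$, $m_W=80.37\GeV$, $m_Z=91.19\GeV$, $m_t=172.5\GeV$, and the SM Higgs width $\Gamma_0=4.1\MeV$.

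\subsection{Theoretical Constraints and Bounds from Higgs and Direct-Detection Data}

The potential must be bounded from below, which requires $\lambda_{1,2}>0$ and $\lambda>-2\sqrt{\lambda_1\lambda_2}$. Of the unitarity conditions~\cite{Belyaev} we need only
\begin{equation}
\label{eq:unit}
3\lambda_1+3\lambda_2+\sqrt{9(\lambda_1-\lambda_2)^2+(2\lambda_3+\lambda_4)^2}<8\pi\,.
\end{equation}
It implies $\lambda_2<4\pi/3$ and $2\lambda_3+\lambda_4<8\pi$. LEP data require $m_{H^\pm}>70\GeV$~\cite{Pierce}.

For SM production rates, ATLAS finds~\cite{ATLASinv}
\begin{equation}
\label{eq:Bexp}
\Binv<0.107\qquad(95\%\ {\rm CL})\,.
\end{equation}
The dedicated Run~2 diphoton measurements give~\cite{ATLASgg,CMSgg}
\begin{equation}
\label{eq:muexp}
\mu_{\gamma\gamma}=1.04^{+0.10}_{-0.09}\quad({\rm ATLAS})\,,\qquad
\mu_{\gamma\gamma}=1.12\pm0.09\quad({\rm CMS})\,.
\end{equation}

We need DD only for $x\equiv2m_H/m_h\geq1$. The spin-independent cross section is~\cite{Cline13}
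\begin{equation}
\sigma_{\rm SI}=\frac{\lambda^2f_N^2m_N^4}{4\pi m_h^4(m_H+m_N)^2}\geq2.18\times10^{-42}\,{\rm cm}^2\ \frac{\lambda^2}{x^2}\,,
\end{equation}
where $f_N=0.30$. The $90\%$ CL limit of LZ~\cite{LZ} has its minimum of $2.2\times10^{-48}\,{\rm cm}^2$ at $40\GeV$ and grows linearly at large mass. For $x\geq1$ we represent it by the rounded envelope $f\sigma_{\rm SI}<3\times10^{-48}\,x\,{\rm cm}^2$, that is,
\begin{equation}
\label{eq:LZ}
f\lambda^2<1.37\times10^{-6}\,x^3\,.
\end{equation}

\subsection{Finite Temperature Effects and the Minimal Portal Coupling}

At leading order in the high-temperature expansion,
\begin{equation}
V(T)=V_0+c_1T^2|H_1|^2+c_2T^2|H_2|^2\,,
\end{equation}
with
\begin{equation}
c_1=c_g+c_t+\frac{\lambda_1}{2}+\frac{2\lambda_3+\lambda_4}{12}\,,\qquad
c_2=c_g+\frac{\lambda_2}{2}+\frac{2\lambda_3+\lambda_4}{12}\,.
\end{equation}
Here $c_g=(2m_W^2+m_Z^2)/(4v^2)=0.0876$ and $c_t=m_t^2/(2v^2)=0.2454$. Both $c_1$ and $c_2$ are positive, because $2\lambda_3+\lambda_4\geq2\lambda>-4\sqrt{\lambda_1\lambda_2}$ and $\lambda_2<4\pi/3$.

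A multi-step EWPhT requires~\cite{Ginzburg}
\begin{equation}
\label{eq:crit}
r>c_2/c_1\,.
\end{equation}
We recall why, in a form that covers all field directions. Suppose that $rc_1\leq c_2$, and define $\zeta=1+c_1T^2/\mu_1^2$. For $\zeta\leq0$ both thermal mass terms are non-negative, and the minimum is at the origin. For $\zeta>0$,
\begin{equation}
V(H_1,H_2;T)=\zeta^2\,V_0\big(H_1/\sqrt\zeta,\,H_2/\sqrt\zeta\big)+(c_2-rc_1)\,T^2|H_2|^2\,.
\end{equation}
Both terms are minimized by the rescaled EW vacuum. The global minimum therefore moves continuously from the origin to the EW vacuum, with $H_2=0$ throughout.

Equation~(\ref{eq:crit}) implies $r>0$, so $V_0$ has an extremum of depth $-\mu_2^4/(4\lambda_2)$ on the $H_2$ axis. The EW vacuum is deeper only if $\lambda_2>\lambda_1r^2$. Moreover, by Eq.~(\ref{eq:masses}),
\begin{equation}
\frac{2\lambda_3+\lambda_4}{12}=p+\frac{\lambda_1r}{3}\,,\qquad
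p\equiv\frac{2m_{H^\pm}^2+m_A^2+m_H^2}{12v^2}\,.
\end{equation}
Inserting both relations into Eq.~(\ref{eq:crit}) gives $r\,(c_g+c_t+\lambda_1/6+p)>c_g+p+\lambda_1r^2/6$, and hence
\begin{equation}
\label{eq:rmin}
r>\frac{0.0876+p}{0.3545+p}\,.
\end{equation}
The right-hand side increases with $p$. Using $m_{H^\pm}>70\GeV$ and $m_A\geq m_H$, we obtain
\begin{equation}
\label{eq:lmin}
\lambda>0.07\quad\text{for every }m_H\,,\qquad
\lambda>0.205\quad\text{for }m_H\geq62.55\GeV\,.
\end{equation}
Finally, $r>0$ and Eq.~(\ref{eq:unit}) give
\begin{equation}
\label{eq:range}
\lambda v^2>2m_H^2\,,\qquad r<\sqrt{\frac{4\pi}{3\lambda_1}}<5.7\,,\qquad m_H<\sqrt{2\pi}\,v\approx617\GeV\,.
\end{equation}

\section{Dark Matter Physics at the Higgs Threshold}
\label{sec:DM}

Couplings as large as those in Eq.~(\ref{eq:lmin}) pass Eq.~(\ref{eq:LZ}) only if annihilation is extremely efficient. The relevant variables are the distance of the Higgs mass from threshold and the kinetic energy of a DM pair,
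\begin{equation}
\Delta\equiv2m_H-m_h\,,\qquad E\equiv\sqrt s-2m_H\,.
\end{equation}

\medskip\noindent\textbf{Higgs line shape}: Near threshold, the width into $HH$ at invariant mass $\sqrt s$ is
\begin{equation}
\label{eq:Ginv}
\Gamma_{HH}=\frac{\lambda^2v^2}{32\pi m_h}\sqrt{1-\frac{4m_H^2}{s}}\simeq\eta\sqrt E\,,\qquad
\eta=0.609\,\lambda^2\GeV^{1/2}\,.
\end{equation}
Resumming the corresponding self-energy replaces $s-m_h^2$ in the propagator by $2m_hD(E)$, where~\cite{Flatte}
\begin{equation}
\label{eq:D}
D(E)=E+\Delta+\frac i2\Gamma_0-\frac\eta2\sqrt{-E-i0}\,.
\end{equation}
This defines $m_h$ by a subtraction at threshold.\footnote{For $\Delta\gg\Gamma_0$ the visible peak lies closer to threshold, by about $\eta\sqrt\Delta/2$. Our upper bounds on $\Delta$ thus also hold for the peak position.} Corrections to Eq.~(\ref{eq:D}) change the invisible rate by a relative amount of order $\sqrt{\Delta/m_h}$, a few percent in the final window.

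The function $D$ has a positive imaginary part in the upper half plane and behaves as $E$ at infinity. The spectral density $-{\rm Im}(1/D)/\pi$ therefore integrates to one. Hence the total production rate keeps its SM value, and every visible rate is multiplied by $1-\Binv$, with
\begin{equation}
\label{eq:Bint}
\Binv=\int_0^\infty\frac{\dd E}{2\pi}\,\frac{\eta\sqrt E}{|D(E)|^2}
=\frac\eta\pi\int_0^\infty\frac{k^2\,\dd k}{(k^2+\Delta)^2+(\Gamma_0+\eta k)^2/4}\,.
\end{equation}
We now use $(\Gamma_0+\eta k)^2\leq2\Gamma_0^2+2\eta^2k^2$ and $\int_0^\infty k^2\dd k/(k^4+bk^2+d^2)=\pi/(2\sqrt{b+2d})$. For either sign of $\Delta$, this yields
\begin{equation}
\label{eq:B}
\Binv\geq\frac{\eta}{\sqrt{2\eta^2+8\Delta+8\sqrt{\Delta^2+\Gamma_0^2/2}}}\,.
\end{equation}
The bound increases with $\lambda$ and decreases with $\Delta$. As a check, it equals $0.32$ for $\Delta=0$ and $\lambda=0.30$. Ref.~\cite{Heisig} obtained the limit $\lambda<0.30$ at threshold numerically, from a CMS search whose observed limit was $0.33$.

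\medskip\noindent\textbf{Annihilation}: Let $\Delta>0$. We use the $s$-wave amplitudes, keeping the energy dependence of the Higgs propagator. Consider $HH\to VV$, where the gauge bosons have momenta $k_{1,2}$ and may be off shell. With $\rho=\lambda v^2/(s-m_h^2)$, the transverse amplitude is $(2m_V^2/v^2)(1+\rho)$. The longitudinal one is
\begin{equation}
\mathcal M_L=\frac{2m_V^2}{v^2\sqrt{k_1^2k_2^2}}
\left[(1+\rho)\,k_1\!\cdot\!k_2-\frac{(k_1\!\cdot\!k_2)^2-k_1^2k_2^2}{M^2-m_H^2+k_1\!\cdot\!k_2}\right],
\end{equation}
where $M=m_{H^\pm}$ for $V=W$ and $M=m_A$ for $V=Z$. Since $M\geq m_H$, the last fraction lies between $0$ and $k_1\!\cdot\!k_2$. Each amplitude therefore exceeds its Higgs-exchange part by at most a factor $1+1/|\rho|$. By Eq.~(\ref{eq:range}), this factor is at most $3-2m_h^2/s$. Fermion pairs are produced by Higgs exchange alone. Thus, for all final states except $hh$,
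\begin{equation}
\label{eq:sv}
\sigma v_{\rm rel}\leq\frac{2\lambda^2v^2\,\Gamma_h(\sqrt s)}{\sqrt s\,(s-m_h^2)^2}\left(3-\frac{2m_h^2}{s}\right)^2,
\end{equation}
where $\Gamma_h(\sqrt s)$ is the width of a SM Higgs boson of mass $\sqrt s$. The resummation only lowers the cross section, because $|D|\geq E+\Delta$ for $E>0$.

We evaluate Eq.~(\ref{eq:sv}) in three ranges of $\epsilon=E+\Delta=\sqrt s-m_h$, writing $C=s\,\sigma v_{\rm rel}/(4\lambda^2)$ and $\hat s=s/m_h^2$.
\begin{itemize}
\item For $\epsilon<1\GeV$, Eq.~(\ref{eq:sv}) is at most $(K/\epsilon^2)(1+0.1\,\epsilon/{\rm GeV})$, where
\begin{equation}
K=\frac{\lambda^2v^2\Gamma_0}{2m_h^3}=6.33\times10^{-5}\lambda^2\,.
\end{equation}
The slope per GeV consists of $0.034$ from $\Gamma_h$~\cite{YR}, $0.064$ from the last factor, and $-0.016$ from the kinematics. By the inequality between arithmetic and geometric means, the cross section is then below $1.01K/\epsilon^2+0.25K/{\rm GeV}^2$.
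\item From $\epsilon=1\GeV$ up to $\sqrt s=160\GeV$, we use that $\Gamma_h$ stays below $5$, $18$ and $90\MeV$ up to $130$, $150$ and $160\GeV$, respectively~\cite{YR}. This gives $C<0.33$.
\item Above $160\GeV$, the tree-level width is at most $3s^{3/2}/(32\pi v^2)$, times $1.19$ once $t\bar t$ is open. Up to that factor, $C\leq(3/64\pi)\,[3+1/(\hat s-1)]^2$. Thus $C<0.32$ for $\hat s<4$, and $C<0.2$ for $\hat s\geq4$.
\end{itemize}
For $\hat s>4$ we add the $hh$ channel. Using Eq.~(\ref{eq:masses}), it contributes
\begin{equation}
C_{hh}=\frac{\sqrt{1-4/\hat s}}{64\pi}\left[1-\frac{3}{\hat s-1}+\frac{4(1+r)}{\hat s-2}\right]^2<0.2\,.
\end{equation}
The largest value, $0.197$, occurs at $r=5.7$ and $\hat s\approx4.6$. Altogether,
\begin{equation}
\label{eq:ceiling}
\sigma v_{\rm rel}\leq\frac{1.01\,K}{(E+\Delta)^2}+\frac{0.4\,\lambda^2}{m_H^2}\,.
\end{equation}

With co-annihilations, the effective cross section is a weighted average over pairs of odd particles. It obeys Eq.~(\ref{eq:ceiling}) if each pair does, which is assumption (c). We have not proved this channel by channel, but the allowance is generous. The second term exceeds $1.6\times10^{-2}/m_H^2$, whereas the gauge-induced cross section of a degenerate doublet is $(3g^4+6g^2g'^2+g'^4)/(256\pi m_H^2)\approx1.1\times10^{-3}/m_H^2$~\cite{MDM}. On the resonance the allowance exceeds $4\times10^{-6}\GeV^{-2}$, compared with about $10^{-7}\GeV^{-2}$ for $HA\to Z^*\to f\bar f$ or $H^+H^-\to\gamma\gamma$.

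\medskip\noindent\textbf{Kinetic decoupling}: The pole term grows as the DM cools. Since decoupled DM cools faster than the plasma, assuming kinetic equilibrium would overestimate $f$ and could exclude viable points. We therefore need a lower bound on the DM temperature $T_\chi$. It obeys~\cite{Binder}
\begin{equation}
\label{eq:Tchi}
\dot T_\chi+2\Hub T_\chi=\gamma\,(T-T_\chi)-\frac{n_H}{3}\,{\rm Cov}(E,\sigma v_{\rm rel})\,.
\end{equation}
Here $\Hub$ is the Hubble rate, $\gamma$ is the relaxation rate due to elastic scattering, and the covariance is taken at temperature $T_\chi$. Inverse annihilations are omitted. They matter only for $T>1\GeV$, where $\gamma/\Hub\gtrsim10^3$ enforces $T_\chi=T$.

We use Eq.~(\ref{eq:Tchi}) only for $0<\Delta<1\GeV$. There $\sigma v_{\rm rel}$ decreases with $E$ over the thermally populated range, so the covariance is negative. Annihilation thus heats the DM, and the last term can be dropped in a lower bound.

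To avoid QCD uncertainties in $\gamma$, we keep only the scattering off $\tau^\pm$. Summed over spins and charges, its squared amplitude is $|\mathcal M|^2=4\lambda^2m_\tau^2(4m_\tau^2+q^2)/m_h^4$, with momentum transfer $q$. For leptons of energy $\omega$ and momentum $k$, and Boltzmann statistics,
\begin{equation}
\begin{split}
\gamma_\tau&=\frac{1}{384\pi^3m_H^3T}\int_{m_\tau}^\infty\!\dd\omega\,e^{-\omega/T}\int_0^{4k^2}\!\dd q^2\,q^2\,|\mathcal M|^2\\
&=\frac{8\lambda^2m_\tau^2T^6}{3\pi^3m_H^3m_h^4}\,e^{-z}\left(z^4+7z^3+27z^2+60z+60\right),\qquad z=\frac{m_\tau}{T}\,.
\end{split}
\end{equation}
We choose the reference temperature $T_d=316\MeV$, at which the effective numbers of degrees of freedom are $g_\rho=53.0$ and $g_s=50.7$~\cite{Borsanyi}. There $\gamma_\tau/\Hub\approx575\lambda^2$, and this ratio rises steeply with $T$. We lower it by a quarter to allow for recoil and Pauli blocking, and use $\gamma/\Hub\geq430\lambda^2$ for $T\geq T_d$.

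Let $u=T_\chi/T$. Since $\dot T<0$, Eq.~(\ref{eq:Tchi}) gives $\dot u\geq\gamma(1-u)-2\Hub u$. For $T\geq T_d$, the ratio $u$ therefore cannot fall below
\begin{equation}
c=\frac{430\lambda^2}{430\lambda^2+2}\,.
\end{equation}
At later times we use $\dd(a^2T_\chi)/\dd t\geq\gamma\,(a^2T-a^2T_\chi)$, where $a$ is the scale factor. Because $a^2T$ increases, $a^2T_\chi$ cannot fall below $c\,a_d^2T_d$. In terms of $\theta=g_s^{1/3}T\propto1/a$, we have shown that
\begin{equation}
\label{eq:Tbound}
T_\chi\geq
\begin{cases}
c\,T & \text{for }T\geq T_d\,,\\
c\,T_d\,(\theta/\theta_d)^2 & \text{for }T\leq T_d\,.
\end{cases}
\end{equation}

\medskip\noindent\textbf{Relic abundance}: Inverse annihilations only increase the yield $Y$. For any starting temperature $T_i$, the Boltzmann equation therefore gives
\begin{equation}
\label{eq:Y}
\frac1{Y_0}\leq\frac1{Y_{\rm eq}(T_i)}+\sqrt{\frac\pi{45}}\,M_{\rm Pl}\int_0^{T_i}\dd T\,g_*^{1/2}\,\langle\sigma v_{\rm rel}\rangle_{T_\chi}\,.
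\end{equation}
Here $M_{\rm Pl}=1.22\times10^{19}\GeV$ and $g_*^{1/2}\dd T=G\,\dd\theta$, with $G=g_s^{2/3}/g_\rho^{1/2}$. We take $T_i=m_H/29<22\GeV$. Below this temperature $g_*^{1/2}\leq9.5$ and $g_s\leq86$~\cite{Borsanyi}, so that $Y_{\rm eq}(T_i)\geq6.68\times10^{-14}$. The full DM abundance corresponds to $Y_0=6.99\times10^{-12}/x$. Inserting Eq.~(\ref{eq:ceiling}) into Eq.~(\ref{eq:Y}), we find
\begin{equation}
\label{eq:fbound}
\frac1{f\lambda^2}\leq\frac{1427}{x}\left[1.01\,I+\frac{33.1}{x}+\frac{0.074}{\lambda^2}\right],\qquad
I\equiv\int_0^{T_i}\dd T\,g_*^{1/2}F(T_\chi)\,,
\end{equation}
where $I$ is expressed in ${\rm GeV}^{-1}$ and
\begin{equation}
F(T_\chi)=\frac2{\sqrt\pi}\int_0^\infty\frac{\sqrt y\,e^{-y}\,\dd y}{(\Delta+yT_\chi)^2}\,.
\end{equation}
By Eq.~(\ref{eq:LZ}), a point can pass LZ only if
\begin{equation}
\label{eq:test}
L\equiv x^2\left[1.01\,I+\frac{33.1}{x}+\frac{0.074}{\lambda^2}\right]>510\,.
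\end{equation}

Since $F$ is decreasing, Eq.~(\ref{eq:Tbound}) bounds $I$ from above. We split the integral at $T_d$, writing $I\leq I_1+I_2$. For the early part we use $\int_T^\infty F(T')\,\dd T'=(2/\Delta)\,\varphi(\sqrt{\Delta/T})$, where $\varphi(w)=\sqrt\pi\,w\,e^{w^2}{\rm erfc}\,w$. This gives
\begin{equation}
\label{eq:I1}
I_1=\frac{19}{c\,\Delta}\left[\varphi(w_d)-\varphi(w_i)\right],\qquad w_{d,i}=\sqrt{\frac{\Delta}{c\,T_{d,i}}}\,.
\end{equation}
For the late part we use $G\leq G_d$~\cite{Borsanyi}, extend the $\theta$ integral to infinity, and perform it before the $y$ integral. The result is
\begin{equation}
\label{eq:I2}
I_2=\frac{\sqrt\pi}{2}\,\frac{G_d\,\theta_d}{\sqrt{c\,T_d}\;\Delta^{3/2}}\,,\qquad G_d\,\theta_d=2.20\GeV\,.
\end{equation}
Both $I_1$ and $I_2$ decrease with $\Delta$ and with $c$, because their integrands do. They are evaluated in Tab.~\ref{tab:I}.

\begin{table}[t]
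\centering
\begin{tabular}{cccccccc}
\hline
$\lambda$ & $c$ & $\Delta$ [MeV] & $\varphi(w_d)$ & $\varphi(w_i)$ & $I_1$ [GeV$^{-1}$] & $I_2$ [GeV$^{-1}$] & bound on $L$\\
\hline
$0.205$ & $0.90$ & $50$ & $0.490$ & $0.238$ & $106$ & $327$ & $480$\\
$0.129$ & $0.78$ & $55$ & $0.527$ & $0.263$ & $117$ & $304$ & $471$\\
\hline
\end{tabular}
\caption{Evaluation of Eqs.~(\ref{eq:test})--(\ref{eq:I2}). We use $x=1.008$ and $T_i=2.18\GeV$, the largest values for $\Delta\leq1\GeV$. The second row is needed in Sec.~\ref{sec:EWPhT}.}
\label{tab:I}
\end{table}

We can now go through the whole mass range of Eq.~(\ref{eq:range}).

\medskip\noindent\textbf{Open-decay region}, $\Delta\leq-0.1\GeV$: The square root in Eq.~(\ref{eq:Ginv}) is at least $0.039$ on the Higgs peak. With $\lambda>0.07$ this gives $\Gamma_{HH}>0.9\MeV$, whereas Eq.~(\ref{eq:Bexp}) allows only $0.49\MeV$. The region is excluded.

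\medskip\noindent\textbf{Non-resonant region}, $\Delta\geq1\GeV$: Here $1.008\leq x\leq9.86$ and $\Delta=(x-1)m_h$. The trivial bound $F\leq1/\Delta^2$ gives $I\leq9.5\,T_i/\Delta^2$, and Eq.~(\ref{eq:range}) gives $\lambda>0.129x^2$. The three terms of $L$ are then below $22$, $327$ and $5$. Their sum violates Eq.~(\ref{eq:test}), so this region is excluded too.

\medskip\noindent\textbf{Resonance region}, $-0.1\GeV<\Delta<1\GeV$: Here $\lambda>0.205$. By the first row of Tab.~\ref{tab:I} and monotonicity, LZ excludes all $\Delta\geq50\MeV$. From below, Eq.~(\ref{eq:B}) at $\lambda=0.205$ reaches $0.107$ at $\Delta=2.89\MeV$, which excludes all smaller $\Delta$. What remains is
\begin{equation}
\label{eq:window}
2.8\MeV<\Delta<50\MeV\,.
\end{equation}
The DM mass is thus confined to an interval less than $24\MeV$ wide.

\section{Constraining the Nature of the Electroweak Phase Transition}
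\label{sec:EWPhT}

In the window~(\ref{eq:window}), Eq.~(\ref{eq:B}) becomes
\begin{equation}
\label{eq:Bwin}
\Binv>\frac{\eta}{\sqrt{0.801\GeV+2\eta^2}}\,.
\end{equation}
With $\lambda>0.205$ this gives $\Binv>2.8\%$, and with Eq.~(\ref{eq:Bexp}) it gives $\lambda<0.40$. The limit $f<3.3\times10^{-5}$ follows from Eq.~(\ref{eq:LZ}). The proximity to the pole that depletes the relic abundance thus also forces an invisible signal at colliders. This signal lies above the projected $95\%$ CL sensitivity of the HL-LHC, which is $2.5\%$~\cite{Cepeda}.

We do not expect a sharper relic calculation to remove the window. Even for $T_\chi=T$ one estimates $I\sim2g_*^{1/2}/\Delta$, which is large enough for $\Delta\lesssim10\MeV$. The decisive observable is instead the diphoton rate.

\medskip\noindent\textbf{Diphoton rate}: The charged scalar is known to reduce this rate when $\lambda_3>0$ (see, \emph{e.g.}, Refs.~\cite{BorahCline,Blinov}). In the window, this reduction multiplies the loss to invisible events,
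\begin{equation}
\label{eq:mu}
\mu_{\gamma\gamma}=(1-\Binv)\left(1-\frac{\mathcal A_\pm}{|\mathcal A_{\rm SM}|}\right)^2.
\end{equation}
In the standard normalization~\cite{Djouadi}, the $W$ and top loops contribute $-8.33$ and $+1.84$ to $\mathcal A_{\rm SM}$. Including the light fermions, $|\mathcal A_{\rm SM}|<6.6$. With $\tau=m_h^2/(4m_{H^\pm}^2)$ and Eq.~(\ref{eq:masses}), the scalar loop is
\begin{equation}
\label{eq:Apm}
\mathcal A_\pm=\frac{\lambda_3v^2}{2m_{H^\pm}^2}\,\frac{\arcsin^2\!\sqrt\tau-\tau}{\tau^2}
\geq(1+2r\tau)\left(\frac13+\frac{8\tau}{45}\right).
\end{equation}
The inequality holds because all Taylor coefficients of $\arcsin^2\!\sqrt\tau$ are positive. In the window $r<1.05$ and $\tau<0.8$, so $\mathcal A_\pm<1.8$ and the total amplitude cannot change sign.

The two suppressions are complementary. A light $H^\pm$ gives a large $\mathcal A_\pm$. A heavy $H^\pm$ raises the minimal $r$ in Eq.~(\ref{eq:rmin}), and with it $\lambda$ and $\Binv$. To cover all masses, we divide the range of $m_{H^\pm}$ into four intervals. In each, we evaluate Eq.~(\ref{eq:rmin}) at the lower end, with $m_A=m_H$, and $\tau$ at the upper end. Both choices overestimate $\mu_{\gamma\gamma}$. The results in Tab.~\ref{tab:mu} show that
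\begin{equation}
\label{eq:mubound}
\mu_{\gamma\gamma}<0.86\,,
\end{equation}
which completes the derivation of Eq.~(\ref{eq:main}).

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\hline
$m_{H^\pm}$ [GeV] & min.\ $r$ & min.\ $\lambda$ & min.\ $\Binv$ & min.\ $\mathcal A_\pm$ & max.\ $\mu_{\gamma\gamma}$\\
\hline
$70$--$150$ & $0.295$ & $0.205$ & $2.85\%$ & $0.401$ & $0.857$\\
$150$--$200$ & $0.375$ & $0.226$ & $3.47\%$ & $0.376$ & $0.859$\\
$200$--$270$ & $0.438$ & $0.242$ & $3.97\%$ & $0.359$ & $0.859$\\
$>270$ & $0.528$ & $0.265$ & $4.76\%$ & $0.333$ & $0.859$\\
\hline
\end{tabular}
\caption{Bounds for multi-step histories that pass LZ, from Eqs.~(\ref{eq:rmin}) and (\ref{eq:Bwin})--(\ref{eq:Apm}).}
\label{tab:mu}
\end{table}

The bound~(\ref{eq:mubound}) lies $2.0\sigma$ below the ATLAS value in Eq.~(\ref{eq:muexp}) and $2.9\sigma$ below the CMS value. A simple average of the two, with a common theory error of $0.05$ treated as fully correlated, gives $1.08\pm0.073$ and a discrepancy of $3\sigma$. We have made no assumption about the order or strength of the individual steps, or about their completion. Such requirements can only restrict the scenario further.

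\medskip\noindent\textbf{Relaxing the thermal criterion}: Higher-order thermal terms shift the ratio $c_2/c_1$ in Eq.~(\ref{eq:crit}). Suppose therefore that we know only $\mu_2^2<0$, and that $m_H>20\GeV$. Equation~(\ref{eq:range}) still holds, so the non-resonant region remains excluded. In the open-decay region, $\lambda>2m_H^2/v^2$ gives $\Gamma_{HH}>0.79\MeV$, which is again too large. On the resonance $\lambda>0.129$, and the second row of Tab.~\ref{tab:I} gives $\Delta<55\MeV$. The width of the window is thus almost independent of the thermal approximation, while the minimal invisible fraction drops to $1.0\%$. The resonance argument also applies to a real $\mathbb Z_2$-odd singlet with a negative mass parameter, whose cross section obeys Eq.~(\ref{eq:sv}) without the last factor.

\medskip\noindent\textbf{Relaxing the kinetic description}: After decoupling, the DM distribution need not be Maxwellian. For $T<T_d$ we may instead use $(E+\Delta)^{-2}\leq\Delta^{-2}$, which holds for any distribution. Then $I_2$ is replaced by $G_d\theta_d/\Delta^2$, which equals $344\GeV^{-1}$ at $\Delta=80\MeV$. With $I_1<107\GeV^{-1}$ we obtain $L<500$, and hence $\Delta<80\MeV$.

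This version also covers $m_A-m_H=\delta<1\GeV$. The state $A$ then has the portal coupling $\bar\lambda=\lambda+2(m_A^2-m_H^2)/v^2\geq\lambda$, so it stays in kinetic equilibrium at least as long as $H$. At thermal energies $\bar\lambda/(E+\Delta+2\delta)\leq\lambda/(E+\Delta)$, so its pole term obeys the same bound.

The $AA$ threshold also adds a term proportional to $\sqrt{2\delta}-\sqrt{2\delta-E-i0}$ to $D$, with a positive coefficient. We check that this lowers the visible fraction $(\Gamma_0/2\pi)\int\dd E/|D|^2$. For $E>0$ the new term increases $|D|$. For $E<0$ we change the integration variable to $R={\rm Re}\,D\in(-\infty,\Delta)$. A given $R$ is now reached at a smaller $|E|$, and $\dd R/\dd E$ is larger there, so this part of the integral decreases as well. Equation~(\ref{eq:B}) therefore remains valid. The three sets of results are collected in Tab.~\ref{tab:sum}.

\begin{table}[t]
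\centering
\begin{tabular}{lccc}
\hline
 & assumptions (a)--(c) & only $\mu_2^2<0$ & any distribution, any $\delta$\\
\hline
$\Delta$ [MeV] & $(2.8,\,50)$ & $(-3.4,\,55)$ & $(2.8,\,80)$\\
$\lambda_{345}$ & $(0.205,\,0.40)$ & $(0.129,\,0.41)$ & $(0.205,\,0.45)$\\
$f$ & $<3.3\times10^{-5}$ & $<8.3\times10^{-5}$ & $<3.3\times10^{-5}$\\
$\Binv$ & $>2.8\%$ & $>1.0\%$ & $>2.2\%$\\
$\mu_{\gamma\gamma}$ & $<0.86$ & $<0.90$ & $<0.87$\\
\hline
\end{tabular}
\caption{Necessary conditions for a multi-step EWPhT that respects LZ and invisible Higgs searches. The middle column assumes $m_H>20\GeV$.}
\label{tab:sum}
\end{table}

\medskip\noindent\textbf{Comparison with earlier benchmarks}: The two-step BMs of Ref.~\cite{FGJ} have $(m_H,\lambda_{345})=(56\GeV,\,0.0037)$ and $(71\GeV,\,0.0020)$, in apparent conflict with Eq.~(\ref{eq:lmin}). However, they also have $M=m_A=m_{H^\pm}=471$ and $481\GeV$, for which vacuum loops are large. At leading order in $\kappa=M^2/v^2$, three real modes have the squared mass $\kappa X$ in a neutral background $(h,H)$, where $X=h^2+H^2$. At the renormalization scale $Q$ they add
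\begin{equation}
W(X)=\frac{3\kappa^2X^2}{64\pi^2}\left(\ln\frac{\kappa X}{Q^2}-\frac32\right)
\end{equation}
to the potential. The $hHH$ vertex that enters DD and Higgs decays is then set by
\begin{equation}
\lambda_{\rm eff}=\lambda_{345}+4W''(v^2)=\lambda_{345}+\frac{3\kappa^2}{8\pi^2}\ln\frac{M^2}{Q^2}\,,
\end{equation}
where $\lambda_{345}$ is the $\overline{\rm MS}$ parameter. For $Q=v$, as an example, $\lambda_{\rm eff}\approx0.7$.

Keeping $m_H$ fixed by a counterterm, as in Ref.~\cite{FGJ}, one finds
\begin{equation}
\frac{\partial V}{\partial(H^2)}=\frac{m_H^2}{2}+\frac{\lambda_{\rm eff}}{4}(h^2-v^2)
+\left(\lambda_2+\frac{\lambda_{\rm eff}-\lambda_{345}}{2}\right)\frac{H^2}{2}+\mathcal R+\frac{\partial V_T}{\partial(H^2)}\,.
\end{equation}
The remainder $\mathcal R=W'(X)-W'(v^2)-W''(v^2)(X-v^2)$ is non-negative, since $W'''>0$. The thermal potential $V_T$ of the heavy modes, the gauge bosons and the top quark does not decrease with $H^2$. For the value $\lambda_2=0.4$ of the BMs and $|\lambda_{\rm eff}|<2m_H^2/v^2$, the right-hand side is therefore positive for all $h^2\leq2v^2$, and no inert vev can form there.

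To this order, the BMs can thus have two steps only if $|\lambda_{\rm eff}|>0.10$ and $0.16$, respectively. The middle column of Tab.~\ref{tab:sum} then applies with $\lambda\to|\lambda_{\rm eff}|$. With $\Delta\approx-13\GeV$ and $+17\GeV$, both points lie far outside the window.

\section{Conclusion}
\label{sec:concl}

We have examined the last region in which a multi-step EWPhT in the IDM was known to escape DD. Such a history needs a portal coupling above $0.205$ near the Higgs resonance. A lower bound on the relic abundance, which holds through kinetic decoupling, shows that LZ tolerates this coupling only if the Higgs mass lies less than $50\MeV$ below the $HH$ threshold. There the line shape makes more than $2.8\%$ of Higgs events invisible, and the diphoton signal strength stays below $0.86$ for every charged-scalar mass. Existing data exclude this at about $3\sigma$, and invisible Higgs searches at the HL-LHC can provide an independent test. One-step transitions with a small portal coupling are not affected.

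These are leading-order results, and for compressed spectra they rest on assumption (c). The window widens only to $55\MeV$ if the thermal criterion is replaced by $\mu_2^2<0$, and to $80\MeV$ if the late DM distribution is left arbitrary. An inert vev induced purely by loops was treated only at leading order in a large mass splitting. Outside these qualifications, a multi-step EWPhT with an inert doublet requires additional fields, an unstable $H$, or a non-standard cosmology.

\begin{thebibliography}{99}

\bibitem{DM78} N.~G.~Deshpande and E.~Ma, Phys.\ Rev.\ D {\bf 18} (1978) 2574.

\bibitem{BHR} R.~Barbieri, L.~J.~Hall and V.~S.~Rychkov, Phys.\ Rev.\ D {\bf 74} (2006) 015007 [hep-ph/0603188].

\bibitem{Ginzburg} I.~F.~Ginzburg, K.~A.~Kanishev, M.~Krawczyk and D.~Soko{\l}owska, Phys.\ Rev.\ D {\bf 82} (2010) 123533 [arXiv:1009.4593].

\bibitem{Blinov} N.~Blinov, J.~Kozaczuk, D.~E.~Morrissey and C.~Tamarit, Phys.\ Rev.\ D {\bf 92} (2015) 035012 [arXiv:1504.05195].

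\bibitem{FGJ} S.~Fabian, F.~Goertz and Y.~Jiang, JCAP {\bf 09} (2021) 011 [arXiv:2012.12847].

\bibitem{Benincasa} N.~Benincasa, L.~Delle Rose, K.~Kannike and L.~Marzola, JCAP {\bf 12} (2022) 025 [arXiv:2205.06669].

\bibitem{CK} J.~M.~Cline and K.~Kainulainen, Phys.\ Rev.\ D {\bf 87} (2013) 071701 [arXiv:1302.2614].

\bibitem{BG} P.~Bandyopadhyay and D.~Ghosh, arXiv:2612.20619.

\bibitem{Binder} T.~Binder, T.~Bringmann, M.~Gustafsson and A.~Hryczuk, Phys.\ Rev.\ D {\bf 96} (2017) 115010 [arXiv:1706.07433].

\bibitem{Ibe} M.~Ibe, H.~Murayama and T.~T.~Yanagida, Phys.\ Rev.\ D {\bf 79} (2009) 095009 [arXiv:0812.0072].

\bibitem{Bi} X.-J.~Bi, P.-F.~Yin and Q.~Yuan, Phys.\ Rev.\ D {\bf 85} (2012) 043526 [arXiv:1106.6027].

\bibitem{Flatte} S.~M.~Flatt\'e, Phys.\ Lett.\ B {\bf 63} (1976) 224.

\bibitem{Heisig} J.~Heisig, M.~Kr\"amer, E.~Madge and A.~M\"uck, JHEP {\bf 03} (2020) 183 [arXiv:1912.08472].

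\bibitem{Belyaev} A.~Belyaev, G.~Cacciapaglia, I.~P.~Ivanov, F.~Rojas-Abatte and M.~Thomas, Phys.\ Rev.\ D {\bf 97} (2018) 035011 [arXiv:1612.00511].

\bibitem{Pierce} A.~Pierce and J.~Thaler, JHEP {\bf 08} (2007) 026 [hep-ph/0703056].

\bibitem{ATLASinv} ATLAS Collaboration, Phys.\ Lett.\ B {\bf 842} (2023) 137963 [arXiv:2301.10731].

\bibitem{ATLASgg} ATLAS Collaboration, JHEP {\bf 07} (2023) 088 [arXiv:2207.00348].

\bibitem{CMSgg} CMS Collaboration, JHEP {\bf 07} (2021) 027 [arXiv:2103.06956].

\bibitem{Cline13} J.~M.~Cline, K.~Kainulainen, P.~Scott and C.~Weniger, Phys.\ Rev.\ D {\bf 88} (2013) 055025 [arXiv:1306.4710].

\bibitem{LZ} LZ Collaboration, Phys.\ Rev.\ Lett.\ {\bf 135} (2025) 011802 [arXiv:2410.17036].

\bibitem{YR} LHC Higgs Cross Section Working Group, S.~Dittmaier et al., arXiv:1101.0593.

\bibitem{MDM} M.~Cirelli, N.~Fornengo and A.~Strumia, Nucl.\ Phys.\ B {\bf 753} (2006) 178 [hep-ph/0512090].

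\bibitem{Borsanyi} S.~Borsanyi et al., Nature {\bf 539} (2016) 69 [arXiv:1606.07494].

\bibitem{Cepeda} M.~Cepeda et al., CERN Yellow Rep.\ Monogr.\ {\bf 7} (2019) 221 [arXiv:1902.00134].

\bibitem{BorahCline} D.~Borah and J.~M.~Cline, Phys.\ Rev.\ D {\bf 86} (2012) 055001 [arXiv:1204.4722].

\bibitem{Djouadi} A.~Djouadi, Phys.\ Rept.\ {\bf 459} (2008) 1 [hep-ph/0503173].

\end{thebibliography}

\end{document}
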